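\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\Gs}{\mathcal G}

\begin{document}

\title[An integral test for chromosome painting]{An integral test for chromosome painting in population models with multiple mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ancestry of a recombining chromosome when lineages merge according to an arbitrary exchangeable coalescent. At stationarity the chromosome is partitioned into blocks, one for each genetic ancestor. Let $\Lambda$ be the law of the relative size of the family in which two given lineages merge. We show that the large-scale structure of the partition is decided by $\int\log(1/x)\Lambda(\dd x)$. If this integral is finite, as it is for all beta coalescents, then every block is bounded and the number of ancestors per unit length converges to a positive, non-degenerate random variable. The length of the leftmost block then has the universal tail $1/y$. If the integral is infinite, then every block has infinite length, the number of ancestors obeys a law of large numbers with an explicit sublinear normalisation, and the rescaled block lengths are asymptotically exponential. The test requires no regularity assumption. The proofs rest on a master equation for a generating function of the stationary partition.

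\vspace{2mm}
\noindent Keywords: ancestral recombination graph; block counting process; $\Xi$-coalescent; beta coalescent; Bolthausen--Sznitman coalescent.

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; 92D10. Secondary 45J05; 60F05.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Recombination distributes the ancestry of a chromosome over many individuals. Backwards in time, the material carried by an ancestor is cut by crossovers, and the pieces are reunited when ancestral lineages coalesce \cite{Hu83}. Grouping the loci according to their ancestor gives a Markov process on the partitions of the chromosome, called the partitioning process \cite{EPB16,LMS21}. Its stationary distribution also has a meaning forwards in time. If every founder of the population is painted in its own colour, it describes the mosaic that eventually becomes fixed. Lambert, Mir\'o Pina and Schertzer \cite[Sect.~1.1]{LMS21} list the basic questions about this mosaic: the number of colours, the amount of material having the colour of the leftmost locus, and the location of that material.

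These questions have been studied for Kingman's coalescent. Wiuf and Hein \cite{WH97} fitted the expression $1.28R/\log(1+R)$ to simulations of the mean number of ancestors of a chromosome of scaled length $R$. Derrida and Jung-Muller \cite{DJ99} investigated the same quantity by series expansions, simulations and mean-field theory. In \cite{LMS21} it is proved that the length $V_R$ of the leftmost block, divided by $\log R$, is asymptotically exponential, and that this block is described on a logarithmic scale by a Poisson point process.

If single individuals can produce a substantial fraction of the next generation, Kingman's coalescent has to be replaced by a $\Lambda$-coalescent \cite{Pit99,Sa99} or by a $\Xi$-coalescent \cite{MS01,Sch00}. Ancestral recombination graphs for such populations were derived by Eldon and Wakeley \cite{EW08} and by Birkner, Blath and Eldon \cite{BBE13}, whose two-locus calculations show that distant loci can remain correlated. As far as we know, the three questions above have remained open in the presence of multiple mergers. One obstacle is that moments are misleading. The mean of $V_R$ is $\log(1+R)$ for every coalescent, but we will see that only for Kingman's coalescent is this mean carried by the typical values of $V_R$.

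In this paper we answer the three questions for all $\Xi$-coalescents. There are two regimes, separated by the finiteness of
\[
\ell_\Lambda:=\int_{[0,1]}\log(1/x)\,\Lambda(\dd x),
\]
where $\Lambda$ is the law of the relative size of the family in which two given lineages merge. If $\ell_\Lambda=\infty$, the picture of \cite{WH97,LMS21} persists, with $\log R$ replaced by $\int\log(R\wedge x^{-1})\Lambda(\dd x)$. If $\ell_\Lambda<\infty$, each part of this picture fails. The blocks are bounded, their number grows linearly in $R$, the slope is random, and $V_R$ converges without normalisation to a variable with a Pareto tail. The second regime contains every beta coalescent, whether or not it comes down from infinity.

Our approach comes from the work of Cordero and M\"ohle \cite{CM19} on models with mutation and selection. They convert the stationarity equations of a block counting process into an integro-differential master equation for a generating function. They also determine the measures $\Lambda$ for which this function is a M\"obius transformation, that is, for which the stationary law is geometric. With recombination the number of blocks is not Markovian. Nevertheless, a master equation in the variable $R$ is available if one counts the ancestors of a Poisson sample of loci. The exponential law appears when its solution is asymptotically a M\"obius transformation of the sampling intensity. For binary mergers, approximate equations related to \eqref{ME2} below occur in the mean-field theory of \cite{DJ99} and in the branching approximation of Baird, Barton and Etheridge \cite{BBE03}.

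Section \ref{s2} introduces the model, and Section \ref{s3} contains the master equations. The case $\ell_\Lambda<\infty$ is solved in Section \ref{s4}. In Section \ref{s5} we prove a limit theorem that is uniform in $\Xi$ and covers both the case $\ell_\Lambda=\infty$ and the limit $\ell_\Lambda\to\infty$. The resulting integral test is Theorem \ref{test} in Section \ref{s6}. Section \ref{s7} gives finer asymptotics for the beta, Bolthausen--Sznitman and star-shaped models.

\section{Preliminaries: the partitioning process}\label{s2}
\subsection{The stationary partition}
Let $\Xi$ be a probability measure on $\{\mathbf x=(x_1,x_2,\ldots):x_1\geq x_2\geq\cdots\geq0,\ \sum_ix_i\leq1\}$, and put $\nu(\dd\mathbf x):=\Xi(\dd\mathbf x)/\sum_ix_i^2$ on $\{\mathbf x\neq\mathbf 0\}$. A different total mass of $\Xi$ would only change the units of time and length. For $I=[a,b)$, consider the partitions of $I$ into finitely many blocks, each of which is a finite union of intervals of the form $[c,d)$. The partitioning process on $I$ has the following transitions.
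\begin{enumerate}
\item Each block $H$ is cut into $H\cap(-\infty,z)$ and $H\cap[z,\infty)$ at rate $\dd z$, for $\inf H<z<\sup H$.
\item Each pair of blocks merges at rate $\Xi(\{\mathbf 0\})$.
\item At rate $\nu(\dd\mathbf x)$, each block is independently put into box $i$ with probability $x_i$, or into no box with probability $1-\sum_ix_i$. Blocks in the same box merge.
\end{enumerate}
Thus two given blocks merge at total rate $1$. We write $\Gs$ for the generator and $|\cdot|$ for Lebesgue measure. The letter $C$ stands for constants that may change from line to line. A segment is a maximal interval contained in a block.

\begin{lemma}\label{posrec}
The partitioning process on $I$ is non-explosive and has a unique stationary distribution. Under this distribution the number $K$ of segments satisfies $E[K]\leq1+|I|$ and $E[K^2]\leq C(1+|I|)^2$.
\end{lemma}
\begin{proof}
The variable $K$ increases by one at rate $|I|$, and the total jump rate is at most $K|I|+K^2$. Hence there is no explosion. Each of the $K-1$ boundaries between segments disappears at rate $1$. Since $K^2-(K-j)^2\geq Kj$ for $0\leq j\leq K$, we get
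\[
\Gs K=|I|+1-K,\qquad \Gs K^2\leq|I|(2K+1)-K(K-1)\leq C(1+|I|)^2-K^2/2.
\]
By Dynkin's formula, the mean hitting time of $\{K\leq|I|+2\}$ is at most the initial value of $K$. From this set the one-block partition is reached within unit time with probability bounded away from zero. The process therefore regenerates at the one-block partition with finite mean cycle length, and its time averages converge to the unique stationary distribution. The moment bounds follow from the display, Dynkin's formula and Fatou's lemma.
\end{proof}

The restriction of the process to a subinterval, or to a finite set of loci, is a Markov process with the same rules. The stationary distributions are thus consistent and define a random partition $\Pi$ of $\mathbb R$. Its law is translation invariant, and its finite-dimensional distributions are invariant under reflection. Let $Q_I$ be the number of blocks of $\Pi$ meeting $I$, and let $B$ be the block containing $0$. We study
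\[
Q_R:=Q_{[0,R)},\qquad q(R):=E[Q_R],\qquad V_R:=|B\cap[0,R)|,\qquad V_\infty:=|B\cap[0,\infty)|.
\]
Two loci at distance $z$ are separated at rate $z$ and united at rate $1$, so they share a block with probability $1/(1+z)$. Together with Lemma \ref{posrec} this gives
\begin{equation}\label{basic}
E[V_R]=\log(1+R),\qquad q(R)\leq1+R,\qquad E[Q_R^2]\leq C(1+R)^2.
\end{equation}

\subsection{The merger rates}
Define the probability measure
\[
\Lambda:=\Xi(\{\mathbf 0\})\,\delta_0+\int\sum_ix_i^2\,\delta_{x_i}\,\nu(\dd\mathbf x)
\]
on $[0,1]$. For a $\Lambda$-coalescent this is the usual measure $\Lambda$. With the convention $1/0=\infty$, set
\[
h(r):=\Lambda([0,1/r]),\qquad\psi(R):=\int_1^Rh(r)\frac{\dd r}r=\int\log(R\wedge x^{-1})\,\Lambda(\dd x),\qquad r,R\geq1.
\]
Then $\psi(R)\uparrow\ell_\Lambda$ as $R\to\infty$. A given block merges with at least one of $n$ other given blocks at rate $\varphi(n)$, and the mean rate at which mergers reduce the number of $n$ given blocks is $\Phi(n)$, where
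\[
\varphi(y):=\int\frac{1-(1-x)^y}x\,\Lambda(\dd x),\qquad\Phi(n):=\int\frac{nx-1+(1-x)^n}{x^2}\,\Lambda(\dd x)=\sum_{j=0}^{n-1}\varphi(j).
\]
The integrands are extended continuously to $x=0$. The function $\varphi$ is non-decreasing and concave on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(1)=1$. In particular $\varphi(n+1)-\varphi(n)\leq1$ for integers $n\geq0$, and for $y>0$ and $z\geq0$,
\begin{equation}\label{conc}
\varphi(z)\leq\varphi(y)\big(1+(z/y-1)_+\big),\qquad|\varphi(z)-\varphi(y)|\leq\varphi(y)\,|z/y-1|.
\end{equation}
For $y\geq1$ we have
\begin{equation}\label{sand}
\frac{y\wedge x^{-1}}2\leq\frac{1-e^{-xy}}x\leq\frac{1-(1-x)^y}x\leq y\wedge x^{-1}.
\end{equation}
Since $\int_1^\infty(r\wedge x^{-1})r^{-2}\dd r=1+\log(1/x)$, it follows that
\begin{equation}\label{equiv}
\ell_\Lambda<\infty\quad\Longleftrightarrow\quad\int_1^\infty\frac{\varphi(r)}{r^2}\,\dd r<\infty.
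\end{equation}

\section{The master equations for the $\Xi$-model with recombination}\label{s3}
Let $M$ be a set of marked loci. It is either a half-line $[d,\infty)$ with $d>0$, or a Poisson process on $[0,\infty)$ with bounded intensity that is independent of $\Pi$. Let $Q_I^M$ be the number of blocks meeting $M\cap I$, and put
\[
Q_r^M:=Q^M_{[0,r)},\qquad D_r:=1_{\{B\cap M\cap[0,r)=\emptyset\}},\qquad w(r):=E[D_r],\qquad W(r):=\frac1r\int_0^rw(z)\,\dd z.
\]
If $M$ has constant intensity $f$, we write $Q^f$ for $Q^M$, and $N_r$ for the number of marks in $[0,r)$. In this case $w(r)=E[e^{-fV_r}]$, which is the generating function of interest.

We use stationarity in the form $E[\Gs F]=0$, with the marks kept fixed. This identity holds whenever $F$ is integrable and the sum of its absolute jumps, weighted by their rates, is integrable. For all functions below, these conditions follow from \eqref{basic} or from the finiteness of Poisson moments.

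\begin{proposition}[Master equation I]\label{MEI}
For all $r>0$,
\begin{equation}\label{ME1}
\int_0^rw(z)\,\dd z-rw(r)=E[D_r\varphi(Q^M_r)].
\end{equation}
Consequently, $-r^2W'(r)=E[D_r\varphi(Q_r^M)]$ for almost every $r$, and
\begin{equation}\label{hit}
P(B\cap M\neq\emptyset)=\int_0^\infty E[D_r\varphi(Q_r^M)]\,\frac{\dd r}{r^2}.
\end{equation}
If $M$ has constant intensity $f$, then $E[Q_r^f]=frW(r)$.
\end{proposition}
\begin{proof}
Consider the process on $[0,r)$. The variable $D_r$ jumps from $1$ to $0$ when the block of $0$ merges with a marked block. It jumps from $0$ to $1$ when the block of $0$ is cut to the left of its first marked locus. Hence
\[
\Gs D_r=\int_0^r(D_z-D_r)\,\dd z-D_r\varphi(Q_r^M),
\]
and \eqref{ME1} follows by taking expectations. The left-hand side of \eqref{ME1} equals $-r^2W'(r)$ almost everywhere. Since $W(0+)=1$ and $W(\infty)=P(B\cap M=\emptyset)$, integration yields \eqref{hit}. Finally, $Q_r^f$ counts the marks $z<r$ whose block has no mark in $(z,r)$. By the Mecke formula and translation invariance, its mean is $f\int_0^rw(r-z)\,\dd z$.
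\end{proof}

\begin{proposition}[Master equation II]\label{MEII}
For all $r>0$,
\begin{equation}\label{ME2}
2\int_0^rq(z)\,\dd z-rq(r)=E[\Phi(Q_r)].
\end{equation}
Moreover, let $p\geq2$ be an integer and let $\varepsilon\in(0,1)$. There are $f_0\in(0,1)$ and $C<\infty$, depending only on $p$ and $\varepsilon$, such that $U(r):=E[(Q_r^f)^p]^{1/p}$ satisfies
\begin{equation}\label{ME3}
\frac{1-\varepsilon}2\,h(r)U(r)^2\leq2\int_0^rU(z)\,\dd z-rU(r)+Cr,\qquad f\leq f_0,\ r\geq1/f.
\end{equation}
\end{proposition}
\begin{proof}
By inclusion--exclusion, the number of blocks meeting both $[0,z)$ and $[z,r)$ is $Q_{[0,z)}+Q_{[z,r)}-Q_r$. Thus $Q_r$ increases by one at rate
\[
S:=\int_0^r\big(Q_{[0,z)}+Q_{[z,r)}-Q_r\big)\,\dd z.
\]
Therefore $\Gs Q_r=S-\Phi(Q_r)$, which gives \eqref{ME2}.

In the same way, $Q:=Q_r^f$ increases by one at the rate $S^f$ obtained from $S$ by using marked counts, and $0\leq S^f\leq rQ$. H\"older's inequality and translation invariance yield
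\begin{equation}\label{up}
\begin{split}
E\big[S^f((Q+1)^p-Q^p)\big]&\leq pE[S^fQ^{p-1}]+CrE[Q^{p-1}]\\
&\leq pU(r)^{p-1}\Big(2\int_0^rU(z)\,\dd z-rU(r)+Cr\Big).
\end{split}
\end{equation}

Let $c(n)\leq0$ be the contribution of mergers to $\Gs Q^p$ when $Q=n$. In an event of type (3), call box $i$ small if $x_i\leq1/r$, and let $s$ be the sum of $x_i^2$ over the small boxes. Note that $s\leq1/r$. Among the $n$ marked blocks, let $Z$ and $T$ be the numbers of pairs and of triples that fall into a common small box. Let $J$ be the number of marked blocks lost through the mergers in small boxes. Then $Z-T\leq J\leq Z$, and
\[
E[Z]=\binom n2s,\qquad E[T]\leq\binom n3\frac sr,\qquad E[Z^2]\leq E[Z]+6E[T]+E[Z]^2\leq s\Big(n^2+\frac{2n^4}r\Big).
\]
After the event, $Q^p$ is at most $(n-J)^p\leq n^p-pn^{p-1}J+\binom p2n^{p-2}J^2$. Its mean change is therefore at most $s$ times
\[
-\frac p2\,n^{p+1}+C\Big(n^p+\frac{n^{p+2}}r\Big).
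\]
The same expression bounds $\binom n2((n-1)^p-n^p)$, which accounts for the transitions of type (2). Since $\Xi(\{\mathbf 0\})+\int s\,\dd\nu=h(r)\leq1$, there is $\delta=\delta(p,\varepsilon)\in(0,1)$ such that
\[
c(n)\leq-\frac p2(1-\varepsilon)h(r)n^{p+1}+Cn^p+\frac p2\,n^{p+1}1_{\{n>\delta r\}}.
\]
For $n>\delta r$ this uses only $c(n)\leq0$. Take $f_0:=\delta/2$. As $Q\leq N_r$, Poisson tail bounds give $E[Q^{p+1};Q>\delta r]\leq C$ and $U(r)\leq Cr$. In addition, $U(r)\geq P(N_r\geq1)\geq1/2$ and $E[Q^{p+1}]\geq U(r)^{p+1}$. Hence
\[
E[c(Q)]\leq pU(r)^{p-1}\Big(-\frac{1-\varepsilon}2\,h(r)U(r)^2+Cr\Big).
\]
Adding this to \eqref{up} and using $E[\Gs Q^p]=0$ proves \eqref{ME3}.
\end{proof}

\section{Solving the master equation in the regime of bounded blocks}\label{s4}
Throughout this section $\ell_\Lambda<\infty$, and $\gamma$ denotes Euler's constant.

\begin{theorem}\label{mainB}
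If $\ell_\Lambda<\infty$, then the stationary partition has the following properties.
\begin{itemize}
\item[(i)] Almost surely every block is bounded, and $P(\sup B>d)\leq\int_d^\infty\varphi(r)r^{-2}\,\dd r$ for $d\geq1$.
\item[(ii)] As $R\to\infty$, $Q_R/R$ converges almost surely and in $L^1$ to a random variable $A$. We have $P(0<A<\infty)=1$ and $P(A\leq\varepsilon)>0$ for every $\varepsilon>0$. In particular, $A$ is not constant.
\item[(iii)] As $f\downarrow0$,
\begin{equation}\label{lap}
\frac{1-E[e^{-fV_\infty}]}f=\log\frac1f+\ell_\Lambda-\gamma+o(1).
\end{equation}
Moreover, $P(V_\infty>y)\sim1/y$ as $y\to\infty$.
\end{itemize}
\end{theorem}

For part (iii) we compare the right-hand side of \eqref{ME1} with its value when $0$ and all the marks lie in distinct blocks.

\begin{lemma}\label{sparse}
If $M$ has constant intensity $f$, then $e_f(r):=f^{-1}E[\varphi(N_r)-D_r\varphi(Q_r^f)]$ satisfies
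\[
0\leq e_f(r)\leq\varphi(fr)/f\qquad\text{and}\qquad|e_f(r)-\log(1+r)|\leq2fr\log(1+r).
\]
\end{lemma}
\begin{proof}
The first two bounds follow from $Q_r^f\leq N_r$ and Jensen's inequality. Let $Y$ be the number of marks in $B\cap[0,r)$, and let $Z$ be the number of pairs of marks in $[0,r)$ that share a block. Put $X:=\varphi(N_r)-D_r\varphi(Q^f_r)$. If $Y=0$, then $0\leq X\leq N_r-Q_r^f\leq Z$. If $Y\geq1$, then both $X=\varphi(N_r)$ and $Y$ lie in $[1,N_r]$. In either case,
\[
|X-Y|\leq Z+Y(N_r-1).
\]
By the Mecke formula and \eqref{basic}, $E[Y]=f\log(1+r)$, $E[Y(N_r-1)]=f^2r\log(1+r)$ and $E[Z]\leq f^2r\log(1+r)$. This gives the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
{\bf (i):} Apply \eqref{hit} with $M=[d,\infty)$. The integrand vanishes for $r\leq d$. For $r>d\geq1$, Jensen's inequality and \eqref{basic} give $E[\varphi(Q_{[d,r)})]\leq\varphi(1+r-d)\leq\varphi(r)$. This proves the stated bound, which tends to zero by \eqref{equiv}. By reflection, $B$ is also bounded below. Every block contains a rational point, so translation invariance completes the proof.

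{\bf (ii):} The array $(Q_{[m,n)})_{m<n}$ is stationary, subadditive, non-negative and integrable. By Kingman's subadditive ergodic theorem \cite{Ki68}, $Q_n/n$ converges almost surely and in $L^1$ to an integrable variable $A$. Monotonicity extends the convergence to real $R$.

Let $Y_k$ be the number of blocks whose supremum lies in $(k,k+1]$, and let $\mathcal I$ be the $\sigma$-field of events invariant under the unit shift. Since $Q_n\geq Y_0+\cdots+Y_{n-1}$, Birkhoff's theorem gives $A\geq E[Y_0\mid\mathcal I]$. On the event that this conditional expectation vanishes, we have $Y_k=0$ for all $k\in\mathbb Z$ almost surely. By (i) this event is null. Thus $A>0$ almost surely.

Since $\ell_\Lambda<\infty$, we have $\Xi(\{\mathbf 0\})=0$, and there is $x_0>0$ with $0<\nu(x_1\geq x_0)<\infty$. Call an event of type (3) large if $x_1\geq x_0$. Fix $\varepsilon>0$, put $s:=4/(\varepsilon x_0)$, and let $R$ be a multiple of $s$. Run the process on $[0,R)$ from stationarity, with the large events generated by an independent Poisson process, and write $Q_I(t)$ for the block counts at time $t$. Let $\mathcal E_{k,t}$ be the event that exactly $k$ large events occur in $[0,t]$. Its probability is positive and does not depend on $R$.

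A large event turns $n$ blocks into at most $1+(1-x_0)n$ blocks on average. Given $\mathcal E_{k,t}$, the probability that any other transition affects $[0,s)$ before time $t$ tends to zero as $t\downarrow0$. Also, $Q_s(t)$ is at most the initial number of segments in $[0,s)$ plus a Poisson variable of mean $st$, which gives uniform integrability. Hence
\[
\limsup_{t\downarrow0}E[Q_s(t)\mid\mathcal E_{k,t}]\leq\frac1{x_0}+(1-x_0)^kq(s).
\]
Choose $k$ and $t$ such that $E[Q_s(t)\mid\mathcal E_{k,t}]\leq2/x_0$. Given $\mathcal E_{k,t}$, the restrictions of the process to intervals of length $s$ still have a common law, up to translation. Subadditivity gives $E[Q_R(t)\mid\mathcal E_{k,t}]\leq\varepsilon R/2$. By Markov's inequality and stationarity, $P(Q_R\leq\varepsilon R)\geq P(\mathcal E_{k,t})/2$. Letting $R\to\infty$ shows that $P(A\leq\varepsilon)>0$.

{\bf (iii):} We have $E[\varphi(N_r)]=\int(1-e^{-frx})x^{-1}\Lambda(\dd x)$. Therefore \eqref{hit} reads
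\[
\frac{1-E[e^{-fV_\infty}]}f=\int_0^\infty\Big(\int\frac{1-e^{-frx}}{fx}\,\Lambda(\dd x)-e_f(r)\Big)\frac{\dd r}{r^2}.
\]
Splitting at $r=f^{-2}$ and using Lemma \ref{sparse}, we obtain
\[
\int_0^\infty|e_f(r)-\log(1+r)|\,\frac{\dd r}{r^2}\leq2f\int_0^{f^{-2}}\frac{\log(1+r)}r\,\dd r+\int_{1/f}^\infty\frac{\varphi(r)}{r^2}\,\dd r+\int_{f^{-2}}^\infty\frac{\log(1+r)}{r^2}\,\dd r.
\]
By \eqref{equiv} this tends to zero, so $e_f(r)$ may be replaced by $\log(1+r)$. For $b\in(0,1]$, integration by parts and the integrals of Dirichlet and Frullani give
\[
\int_0^\infty\Big(\frac{1-e^{-br}}b-\log(1+r)\Big)\frac{\dd r}{r^2}=\int_0^\infty\Big(e^{-br}-\frac1{1+r}\Big)\frac{\dd r}r=\log\frac1b-\gamma.
\]
The integral of the absolute value of the first integrand is at most $C+\log(1/b)$. Thus Fubini's theorem applies with $b=fx$, and \eqref{lap} follows.

Put $\tau(y):=P(V_\infty>y)$. The left-hand side of \eqref{lap} is $\int_0^\infty e^{-fy}\tau(y)\,\dd y$. Taking the difference of its values at $\lambda f$ and $(\lambda+1)f$, we get for every $\lambda>0$
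\[
\lim_{f\downarrow0}\int_0^\infty e^{-\lambda u}(1-e^{-u})\frac{\tau(u/f)}f\,\dd u=\log\frac{\lambda+1}\lambda=\int_0^\infty e^{-\lambda u}(1-e^{-u})\frac{\dd u}u.
\]
Convergence of Laplace transforms implies vague convergence of the measures \cite[Sect.~XIII.1]{Fe71}. Hence $\int_y^{cy}\tau(u)\,\dd u\to\log c$ as $y\to\infty$, for each $c>1$. This integral lies between $(c-1)y\tau(cy)$ and $(c-1)y\tau(y)$. Letting $c\downarrow1$ gives $y\tau(y)\to1$.
\end{proof}

\section{Solving the master equation in the exponential regime}\label{s5}
In this section both $\Xi$ and $R$ may vary. All limits are taken along an arbitrary sequence of pairs $(\Xi,R)$ such that
\[
L:=\psi(R)\longrightarrow\infty.
\]
The main example is a fixed $\Xi$ with $\ell_\Lambda=\infty$, and $R\to\infty$. For $t\in(0,1]$ let $R(t):=\max\{r\in[1,R]:\psi(r)\leq tL\}$, so that $\psi(R(t))=tL$ and $R(1)=R$.

\begin{theorem}\label{mainE}
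If $L=\psi(R)\to\infty$, then the stationary partition has the following properties.
\begin{itemize}
\item[(i)] $LQ_R/R\to1$ in mean.
\item[(ii)] The empirical distribution of the numbers $|H\cap[0,R)|/L$, where $H$ runs through the blocks meeting $[0,R)$, converges weakly in probability to the exponential law with mean $1$.
\item[(iii)] The finite-dimensional distributions of $(V_{R(t)}/L)_{0<t\leq1}$ converge to those of the process with independent increments whose value at $t$ is exponential with mean $t$. In particular, $V_R/L$ is asymptotically exponential with mean $1$.
\end{itemize}
\end{theorem}

\begin{remark}
For Kingman's coalescent $\psi(R)=\log R$. In that case (iii) is the theorem of \cite{LMS21}, and (i) gives the order of growth observed in \cite{WH97}. For any other fixed $\Xi$ we have $\psi(R)/\log R\to\Xi(\{\mathbf 0\})<1$. By \eqref{basic}, not even the first moment of $V_R/L$ then converges to that of the limit.
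\end{remark}

The proof uses three lemmas. The first one integrates inequalities of the type \eqref{ME3}.

\begin{lemma}\label{comp}
Let $U\geq0$ be non-decreasing, and let $g\geq0$ be continuous, non-decreasing and positive on $(0,\infty)$. Assume that for some $C_0>0$ and $r_0\geq1$,
\[
h(r)\,r^2g(U(r)/r)\leq2\int_0^rU(z)\,\dd z-rU(r)+C_0r,\qquad r\geq r_0.
\]
Let $\varepsilon\in(0,1)$, and put $a(r):=2r^{-2}\int_0^r(U(z)+C_0)\,\dd z$ and $G(z):=\min\{2g((1-\varepsilon)z),\varepsilon z\}$. Then, for every $r\geq r_0$, we have $U(r)\leq ra(r)$ and
\[
a(r)\leq\frac{2C_0}{\varepsilon r_0}\qquad\text{or}\qquad\int_{a(r)}^{a(r_0)}\frac{\dd z}{G(z)}\geq\psi(r)-\psi(r_0).
\]
\end{lemma}
\begin{proof}
The assumption says that
\[
a(s)-\frac{U(s)+C_0}s\geq h(s)\,g(U(s)/s),\qquad s\geq r_0,
\]
and the left-hand side equals $-sa'(s)/2$ almost everywhere. Hence $U(s)\leq sa(s)$, and $a$ is non-increasing on $[r_0,\infty)$. Suppose that $a(r)>2C_0/(\varepsilon r_0)$. Then $C_0/s\leq\varepsilon a(s)/2$ on $[r_0,r]$. Where $U(s)/s\geq(1-\varepsilon)a(s)$, we get $-sa'(s)\geq2h(s)g((1-\varepsilon)a(s))$. Elsewhere we get $-sa'(s)\geq\varepsilon a(s)$. As $h\leq1$, in both cases $-a'(s)/G(a(s))\geq h(s)/s$. It remains to integrate over $[r_0,r]$.
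\end{proof}

From now on, for a fixed $\lambda>0$, we set
\[
f:=\frac\lambda L,\qquad r_0:=L^3,\qquad b(r):=\frac f{1+f\psi(r)}.
\]
The M\"obius transformation $b(r)$ of $f$ will turn out to be the number of marked blocks per unit length at scale $r$. Since $L\leq\log R$, we have $r_0\leq R$ eventually. Note that $f/(1+\lambda)\leq b\leq f$ on $[1,R]$ and that $\psi(r_0)\leq3\log L$, so that $b(r_0)\sim f$. The terms $o(1)$ below are uniform in $r\in[r_0,R]$.

\begin{lemma}\label{upper}
We have $q(R)\leq(1+o(1))R/L$. Moreover, for every integer $p\geq2$,
\[
E[(Q_r^f)^p]^{1/p}\leq(1+o(1))\,rb(r),\qquad r\in[r_0,R].
\]
\end{lemma}
\begin{proof}
Let $g(z):=e^{-z}-1+z$. Since $e^{-nx}-(1-x)^n\leq nx^2/2$ and $g(z)/z^2$ is decreasing,
\[
\Phi(n)+\frac n2\geq\int\frac{g(nx)}{x^2}\,\Lambda(\dd x)\geq h(r)\,r^2g(n/r).
\]
By \eqref{ME2}, \eqref{basic} and Jensen's inequality, Lemma \ref{comp} applies to $U=q$ with $C_0=1$, and $a(r_0)\leq2$ eventually. Thus $a(R)=O(L^{-3})$ or $\int_{a(R)}^2\dd z/G(z)\geq L-3\log L$. Since $G(z)\sim(1-\varepsilon)^2z^2$ as $z\downarrow0$, both alternatives give $a(R)\leq(1+o(1))(1-\varepsilon)^{-2}/L$. As $\varepsilon$ is arbitrary, the first claim follows.

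Next take $U$ as in Proposition \ref{MEII} and $g(z):=(1-\varepsilon)z^2/2$. Since $f\to0$ and $fr_0\to\infty$, Lemma \ref{comp} applies eventually, with $C_0$ depending only on $p$ and $\varepsilon$. From $Q_z^f\leq N_z$ we get $U(z)\leq fz+C(1+\sqrt{fz})$, and hence $a(r_0)\leq(1+o(1))f$. In particular, eventually $G(z)=(1-\varepsilon)^3z^2$ for $z\leq a(r_0)$. So either $a(r)=O(L^{-3})=o(b(r))$, or
\[
\frac1{a(r)}\geq\frac1{a(r_0)}+(1-\varepsilon)^3\big(\psi(r)-3\log L\big)\geq\frac{(1-\varepsilon)^3-o(1)}{b(r)}.
\]
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

A single large merger can remove almost all blocks, which makes lower deviations of $Q^f_r$ difficult to estimate directly. However, Master equation I turns the upper bounds of Lemma \ref{upper} into a matching lower bound for the mean.

\begin{lemma}\label{lln}
Let $k(r):=\varphi(rb(r))/r^2$. Uniformly in $r_0\leq r_1\leq r_2\leq R$,
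\begin{equation}\label{kint}
\int_{r_1}^{r_2}k(r)\,\dd r=\log\frac{b(r_1)}{b(r_2)}+o(1).
\end{equation}
Moreover, $E\big[|Q_r^f/(rb(r))-1|\big]\to0$ uniformly in $r\in[r_0,R]$.
\end{lemma}
\begin{proof}
Write $y:=rb(r)$. Eventually $1\leq r/L^2\leq y\leq fr$ on $[r_0,R]$. By \eqref{sand} and the inequality $1-e^{-z}\geq z(1-z)$,
\[
(1-f)h(r)\leq\frac{\varphi(y)}y\leq\tilde h(r):=\int\Big(1\wedge\frac{L^2}{rx}\Big)\Lambda(\dd x).
\]
We have $\tilde h\geq h$, and Fubini's theorem gives $\int_1^\infty(\tilde h(r)-h(r))\,\dd r/r\leq1+2\log L$. Hence
\[
\int_{r_0}^R\Big|k(r)-\frac{b(r)h(r)}r\Big|\,\dd r\leq f(1+2\log L)+f^2L\longrightarrow0.
\]
Since $b(r)h(r)/r=-(\log b)'(r)$ almost everywhere, \eqref{kint} follows.

Let $\eta$ be the supremum over $r\in[r_0,R]$ of $E[(Q_r^f/y-1)_+]$. As $(z-1)_+\leq z^p/p$ for $z\geq0$, Lemma \ref{upper} gives $\limsup\eta\leq1/p$ for every $p$. Thus $\eta\to0$. By Proposition \ref{MEI}, \eqref{conc} and $w\leq W$,
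\[
-W'(r)\leq k(r)\,(W(r)+\eta)\qquad\text{for almost every }r\in[r_0,R].
\]
In addition, $W(r_0)\geq w(r_0)\geq1-f\log(1+r_0)=1-o(1)$. Integrating and using \eqref{kint}, we obtain $W(r)+\eta\geq(1-o(1))b(r)/f$. Since $b(r)/f\geq1/(1+\lambda)$, this means that
\[
E[Q_r^f]=frW(r)\geq(1-o(1))\,y.
\]
Together with Lemma \ref{upper} for $p=2$, this yields $E[(Q_r^f/y-1)^2]\to0$ uniformly in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainE}]
{\bf (i):} By Lemma \ref{lln}, $LQ_R^f/R\to\lambda/(1+\lambda)$ in mean. Since $Q_R\geq Q_R^f$ and $\lambda$ is arbitrary, $E[(1-LQ_R/R)_+]\to0$. The claim follows because $\limsup E[LQ_R/R]\leq1$ by Lemma \ref{upper}.

{\bf (ii):} By (i) and Lemma \ref{lln}, for every $\lambda>0$,
\[
\frac1{Q_R}\sum_H\Big(1-e^{-\lambda|H\cap[0,R)|/L}\Big)=\frac{E[Q_R^f\mid\Pi]}{Q_R}\longrightarrow\frac\lambda{1+\lambda}
\]
in probability. Thus the Laplace transform of the empirical distribution converges in probability to $1/(1+\lambda)$.

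{\bf (iii):} Fix $0=t_0<t_1<\cdots<t_m\leq1$ and $\lambda_1,\ldots,\lambda_m>0$. Put $R_0:=0$ and $R_i:=R(t_i)$. Let $M$ have intensity $f_i:=\lambda_i/L$ on $[R_{i-1},R_i)$, so that
\[
w(R_m)=E\Big[\exp\Big(-\sum_{i=1}^m\lambda_i\,\frac{V_{R_i}-V_{R_{i-1}}}L\Big)\Big].
\]
Write $b_i$ and $k_i$ for the functions $b$ and $k$ associated with $\lambda_i$, and let $\bar f:=\max_if_i$. Since $\varphi(n)\leq n$, Proposition \ref{MEI} gives
\begin{equation}\label{slow}
0\leq W(r)-w(r)\leq\bar f\qquad\text{and}\qquad0\leq-W'(r)\leq\bar f/r.
\end{equation}
Let $s_1:=r_0$ and $s_i:=LR_{i-1}$ for $i\geq2$. Because $h\leq1$, we have $R_1\geq e^{t_1L}$ and $R_i/R_{i-1}\geq e^{(t_i-t_{i-1})L}$ for $i\geq2$. Hence $r_0\leq s_i\leq R_i$ eventually. Moreover, $\psi(s_i)=t_{i-1}L+O(\log L)$. By \eqref{basic}, $W(s_1)\to1$, and by \eqref{slow}, $W(s_i)-W(R_{i-1})\to0$ for $i\geq2$.

Couple $M$ with a Poisson process of constant intensity $f_i$ that agrees with it on $[R_{i-1},R_i)$. For $r\in[s_i,R_i]$ we then have
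\[
E\big[|Q_r^M-Q_r^{f_i}|\big]\leq2\bar fR_{i-1}=o(rb_i(r)).
\]
Proposition \ref{MEI}, Lemma \ref{lln}, \eqref{conc} and \eqref{slow} therefore give $-W'(r)=k_i(r)(W(r)+o(1))$, uniformly for almost every $r\in[s_i,R_i]$. Solving this linear equation with the help of \eqref{kint}, we find
\[
W(R_i)=W(s_i)\,\frac{1+\lambda_it_{i-1}}{1+\lambda_it_i}+o(1).
\]
Consequently $w(R_m)\to\prod_{i=1}^m(1+\lambda_it_{i-1})/(1+\lambda_it_i)$. This is the joint Laplace transform of the increments of the stated limit process.
\end{proof}

\section{Characterisation of the two regimes}\label{s6}
We now combine the results of the last two sections.

\begin{theorem}[Integral test]\label{test}
For every probability measure $\Xi$, conditions {\rm(1)--(5)} are equivalent.
\begin{enumerate}
\item $\int\log(1/x)\,\Lambda(\dd x)<\infty$.
\item Almost surely every block of $\Pi$ is bounded.
\item $\liminf_{R\to\infty}E[Q_R]/R>0$.
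\item $Q_R/E[Q_R]$ does not converge to $1$ in probability.
\item There are no constants $c_R>0$ such that $V_R/c_R$ converges in law to an exponential variable.
\end{enumerate}
If they fail, then almost surely every block has infinite Lebesgue measure.
\end{theorem}
\begin{proof}
Assume (1). Then (2), (3) and (4) follow from parts (i) and (ii) of Theorem \ref{mainB}. Since $V_R\to V_\infty\in(0,\infty)$ almost surely, an exponential limit of $V_R/c_R$ would force $V_\infty$ itself to be exponential. This is excluded by Theorem \ref{mainB}(iii), so (5) holds.

If (1) fails, then $\psi(R)\to\infty$. By Theorem \ref{mainE}, conditions (3), (4) and (5) fail, and $V_\infty=\infty$ almost surely. By translation invariance the block of every rational point has infinite measure. This gives the last assertion and the failure of (2).
\end{proof}

The uniformity of Theorem \ref{mainE} also determines how the density of ancestors vanishes near the transition.

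\begin{corollary}\label{near}
Along any sequence of measures $\Xi$ with $\ell_\Lambda<\infty$ and $\ell_\Lambda\to\infty$, we have $\ell_\Lambda A\to1$ in mean, and $V_\infty/\ell_\Lambda$ converges in law to an exponential variable with mean $1$.
\end{corollary}
\begin{proof}
By Theorem \ref{mainB} we can choose $R=R(\Xi)$ so large that $\psi(R)/\ell_\Lambda\to1$, $\ell_\Lambda E[|Q_R/R-A|]\to0$ and $P(V_R\neq V_\infty)\to0$. Now apply Theorem \ref{mainE}.
\end{proof}

\begin{remark}
The exponential regime does not require a Kingman component. If $\Lambda([0,x])\sim(\log(1/x))^{-\kappa}$ as $x\downarrow0$, then $Q_R$ is equivalent in probability to $(1-\kappa)R/(\log R)^{1-\kappa}$ for $0<\kappa<1$, to $R/\log\log R$ for $\kappa=1$, and to $AR$ for $\kappa>1$.
\end{remark}

\section{Further results for the beta, Bolthausen--Sznitman and star-shaped models}\label{s7}
When $\ell_\Lambda<\infty$, the leading term of the tail of $V_\infty$ does not depend on $\Xi$. The distance over which the material of $B$ is spread does depend on $\Xi$, and so does the second term of $q(R)$.

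\begin{proposition}\label{rv}
Assume that $\varphi$ is regularly varying at infinity with index $\beta\in[0,1)$. Then $\ell_\Lambda<\infty$, and as $d,R\to\infty$,
\[
P(\sup B>d)\sim\Gamma(1+\beta)\Gamma(1-\beta)\,E[A^\beta]\,\frac{\varphi(d)}d,\qquad q(R)-E[A]R\sim\frac{E[A^{1+\beta}]}{1-\beta}\,\varphi(R).
\]
\end{proposition}
\begin{proof}
The finiteness of $\ell_\Lambda$ follows from \eqref{equiv}. By Potter's bounds and monotonicity,
\begin{equation}\label{potter}
\varphi(ur)\leq C(1+u)^{(1+\beta)/2}\varphi(r)\qquad\text{for all }u\geq0\text{ and all large }r.
\end{equation}
Equation \eqref{hit} with $M=[d,\infty)$ and $r=d+ud$ gives
\[
\frac d{\varphi(d)}\,P(\sup B>d)=\int_0^\infty E\Big[D_{d+ud}\,\frac{\varphi(Q_{[d,d+ud)})}{\varphi(d)}\Big]\frac{\dd u}{(1+u)^2}.
\]
Fix $u>0$. By Theorem \ref{mainB}, $D_{d+ud}\to1$ in probability, and the ratio in the expectation converges in law to $(uA)^\beta$. This ratio is bounded in $L^2$ by \eqref{conc} and \eqref{basic}, so the expectation tends to $u^\beta E[A^\beta]$. By Jensen's inequality and \eqref{potter}, the expectation is at most $C(1+u)^{(1+\beta)/2}$. The first claim follows by dominated convergence.

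Put $m(r):=E[\Phi(Q_r)]$. By \eqref{ME2}, the function $2r^{-2}\int_0^rq(z)\,\dd z$ has derivative $-2m(r)/r^3$ almost everywhere, and it tends to $E[A]$. Hence
\begin{equation}\label{second}
q(R)-E[A]R=2R\int_R^\infty\frac{m(r)}{r^3}\,\dd r-\frac{m(R)}R.
\end{equation}
By Karamata's theorem, $\Phi(n)\sim n\varphi(n)/(1+\beta)$. Thus $\Phi(Q_r)/(r\varphi(r))\to A^{1+\beta}/(1+\beta)$ almost surely. These variables are uniformly integrable, by $\Phi(n)\leq n\varphi(n)$, \eqref{potter} and \eqref{basic}. Therefore $m(r)\sim E[A^{1+\beta}]\,r\varphi(r)/(1+\beta)$. Inserting this into \eqref{second} and applying Karamata's theorem once more gives the second claim.
\end{proof}

For the $\beta(2-\alpha,\alpha)$-model with $1<\alpha<2$ we have $\varphi(y)\sim y^{\alpha-1}/((\alpha-1)\Gamma(\alpha))$. Hence
\[
P(\sup B>d)\sim\frac{\Gamma(2-\alpha)}{\alpha-1}\,E[A^{\alpha-1}]\,d^{\alpha-2},\qquad q(R)-E[A]R\sim\frac{E[A^\alpha]\,R^{\alpha-1}}{(2-\alpha)(\alpha-1)\Gamma(\alpha)}.
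\]
As $\alpha\uparrow2$ we have $\ell_\Lambda\sim1/(2-\alpha)$, so Corollary \ref{near} gives $A/(2-\alpha)\to1$ in mean.

For the Bolthausen--Sznitman model, $\Lambda$ is uniform, $\ell_\Lambda=1$ and $\varphi(n)=\sum_{j=1}^n1/j$. Thus
\[
P(\sup B>d)\sim\frac{\log d}d,\qquad q(R)=E[A]\big(R+(1+o(1))\log R\big).
\]

For the star-shaped model, $\Lambda=\delta_1$, everything is explicit. The time $T$ since the last merger is exponential with mean $1$, and given $T$, the blocks are the gaps of a Poisson process of intensity $T$. It follows that $A=T$, that $Q_R$ has the geometric law $P(Q_R=n)=R^{n-1}/(1+R)^n$, and that $P(V_\infty>y)=P(\sup B>y)=1/(1+y)$. These formulas agree with \eqref{lap} and Proposition \ref{rv}. We have not identified the law of $A$ for any other model.

\end{document}
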